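\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Type-II backward stochastic Volterra integral equations of diagonally quadratic generators: the critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study backward stochastic Volterra integral equations (BSVIEs) of Type II whose free term is bounded and whose generator $g(t,s,y,z,\zeta)$ is diagonally quadratic in $z=Z(t,s)$. Suppose that $g$ grows like $|y|^\kappa$ in $y$, where $0\le\kappa\le1$, and like $|\zeta|^p$ in $\zeta=Z(s,t)$. If each component of $g$ is convex or concave in $z$, or satisfies one of two Lipschitz-type alternatives, we prove that a local adapted M-solution exists when $p\le\sqrt2$, and that a unique global one exists when $p\le1$ and $\kappa p\le 2/3$. The data need not be small. Both ranges are exact: outside each of them we construct a scalar equation, with a deterministic generator, for which the corresponding conclusion fails. In particular, the global theory of quadratic Type-I equations does not carry over to Type II, even for generators that are linear in $y$ and $\zeta$. To our knowledge, these are the first solvability results for Type-II equations with superlinear growth in $Z$.
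\end{abstract}

\noindent\textbf{Keywords:} Type-II BSVIE; adapted M-solution; diagonally quadratic generator; convex generator; BMO martingale; blow-up.

\noindent\textbf{2020 MSC:} 60H20, 60H10.

\section{Introduction}

Let $T>0$, let $n,d\ge1$ be integers, and let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, with augmented filtration $(\F_t)_{t\in[0,T]}$. We are concerned with the backward stochastic Volterra integral equation
\begin{equation}\label{eq:1.1}
Y(t)=\psi(t)+\int_t^T g\bigl(t,s,Y(s),Z(t,s),Z(s,t)\bigr)\dd s-\int_t^T Z(t,s)\dd B_s,\qquad t\in[0,T].
\end{equation}
The free term $\psi(t)$ is $\F_T$-measurable, and the unknowns $Y$ and $Z$ take values in $\R^n$ and $\R^{n\times d}$. The equation is of Type I if $g$ does not depend on $Z(s,t)$, and of Type II otherwise. In the second case it is completed by the relation
\begin{equation}\label{eq:1.2}
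\E[Y(t)\mid\F_u]=\E[Y(t)]+\int_0^u Z(t,s)\dd B_s,\qquad 0\le u\le t,
\end{equation}
and a solution of \eqref{eq:1.1}--\eqref{eq:1.2} is called an adapted M-solution. Lin \cite{Lin} introduced Type-I equations as an extension of the backward stochastic differential equations (BSDEs) of Pardoux and Peng \cite{PP}. Type-II equations are due to Yong \cite{Yong06,Yong08}, who obtained them as the adjoint equations of controlled stochastic Volterra equations and proved well-posedness for Lipschitz generators. Later work covers $L^q$ data with $1<q\le2$ \cite{WangLp}, general filtrations \cite{Popier}, infinite horizons \cite{Hama} and numerical approximation \cite{HT}. In all these papers the generator grows at most linearly in $Z$.

For BSDEs, quadratic growth has been studied in depth. Scalar equations were solved by Kobylanski \cite{Kob} for bounded terminal values. Briand and Hu \cite{BH} treated unbounded ones, and proved uniqueness for convex generators by the $\theta$-method. Systems can fail to have a solution, as Frei and dos Reis \cite{FdR} showed. Hu and Tang \cite{HuTang} and Fan, Hu and Tang \cite{FHT} nevertheless solved large classes of diagonally quadratic systems.

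On the Volterra side, Wang, Sun and Yong \cite{WSY} solved scalar quadratic equations with bounded free terms and applied them to recursive utilities and dynamic risk measures. Fan, Wang and Yong \cite{FWY} treated diagonally quadratic systems, including unbounded free terms, and Hern\'andez \cite{Her} treated quadratic systems with small data. These results are all for Type I. As far as we know, it has remained open whether a quadratic equation of Type II is solvable, even locally. The difficulty comes from \eqref{eq:1.2}, which controls $Z(s,t)$ only in $L^2$ with respect to $t$, whereas \eqref{eq:1.1} uses it at a fixed $t$. Consequently $Y$ is in general unbounded even if $\psi$ is bounded, and the usual fixed-point arguments in the supremum norm do not apply.

The present paper settles the question for bounded free terms, under the structural assumptions of Section 2. Suppose that the $i$th component of the generator satisfies
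\[
|g^i(t,s,y,z,\zeta)|\le \alpha+\beta|y|^\kappa+\frac\gamma2|z^i|^2+\lambda|\zeta|^p,\qquad 0\le\kappa\le1 .
\]
We show that all such equations are locally solvable if and only if $p\le\sqrt2$, and that all are globally solvable if and only if $p\le1$ and $\kappa p\le2/3$. Thus the case $\kappa=p=1$, which combines Yong's Lipschitz condition with the quadratic growth allowed for Type I, is locally but not globally solvable.

The two exponents have a simple origin. The term $|Z(s,t)|^p$ places $Y$ in $L^{2/p}$ with respect to time, while the same term makes sense only if $Y$ is in $L^p$. This gives $p^2\le2$. Next, if a martingale is bounded by $K$ and has integrand $V$, then $\ln\E\exp(\int|V|^m\dd t)$ can be of order $K^{2m/(2-m)}$. The quadratic term feeds this quantity, with $m=\kappa p$, back into $Y$, and it grows at most linearly in $K$ exactly when $m\le2/3$.

Our existence proofs follow the strategy of Fan, Hu and Tang \cite{FHT}. One freezes the coupling, solves scalar quadratic BSDEs, bounds the exponential moments of the frozen terms by Young's and John--Nirenberg's inequalities, and compares two iterates by the $\theta$-method. The exponent $2m/(2-m)$ already appears in \cite[Lemma A.1]{FHT}. We add two ingredients. The first is a BMO-type space built on $L^{\sqrt2}$, in which the map $Y\mapsto Z(s,t)$ can be controlled. The second is to take $1-\theta$ proportional to the distance between the iterates, which turns the $\theta$-method into a Lipschitz estimate. One of our counterexamples uses a stopped Brownian motion, a device borrowed from \cite{Kaz,FdR}.

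Section 2 contains the notations and the main results. The local and global theorems are proved in Sections 3 and 4, and the counterexamples are constructed in Section 5. The Appendix collects the facts on exponential moments and scalar BSDEs that we use.

\section{Notations and statement of main results}

\subsection{Notations}

We write $|\cdot|$ for Euclidean norms, $z^i$ for the $i$th row of a matrix $z$, and $\E_\tau$, $\PP_\tau$ for conditioning on $\F_\tau$. We use the convention $0^0=1$. For $m\ge1$, let $\C^m[a,b]$ be the Banach space of progressively measurable processes $X$ on $[a,b]$ such that
\[
\|X\|_{m,[a,b]}:=\sup_\tau\Bigl\|\E_\tau\int_\tau^b|X(s)|^m\dd s\Bigr\|_\infty^{1/m}<\infty ,
\]
where $\tau$ ranges over the stopping times with values in $[a,b]$. Thus $\C^2$ is the space of integrands of BMO martingales. For $m\le m'$ and $a\le b\le c$,
\begin{equation}\label{eq:2.1}
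\|X\|_{m,[a,b]}\le(b-a)^{\frac1m-\frac1{m'}}\|X\|_{m',[a,b]},\qquad
\|X\|_{m,[a,c]}\le\|X\|_{m,[a,b]}+\|X\|_{m,[b,c]}.
\end{equation}
In the whole paper,
\[
r:=\sqrt2 .
\]

\begin{dfn}
An \emph{adapted M-solution} on $[a,T]$ is a pair $(Y,Z)$ with the following properties. The process $Y$ is progressively measurable on $[a,T]$, and $\E\int_a^T|Y(t)|\dd t<\infty$. The field $Z$ is measurable on $[a,T]\times[0,T]\times\Omega$. For almost every $t\in[a,T]$, the process $Z(t,\cdot)$ is progressively measurable and pathwise square integrable, the $\mathrm ds$-integral in \eqref{eq:1.1} converges absolutely, and \eqref{eq:1.1}--\eqref{eq:1.2} hold almost surely.

The solution is \emph{regular} if, for almost every $t$, the process
\[
\eta_u:=Y(t)-\int_t^u g\bigl(t,s,Y(s),Z(t,s),Z(s,t)\bigr)\dd s+\int_t^uZ(t,s)\dd B_s,\qquad u\in[t,T],
\]
satisfies
\begin{equation}\label{eq:2.2}
\E_t\Bigl[\exp\bigl(c\sup_{u\in[t,T]}|\eta_u|\bigr)\Bigr]<\infty\quad\text{a.s., for every }c>0.
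\end{equation}
We denote by $\s[a,T]$ the set of regular adapted M-solutions on $[a,T]$ with $Y\in\C^r[a,T]$.
\end{dfn}

Condition \eqref{eq:2.2} is the conditional version of the class used for quadratic BSDEs in \cite{BH,FHT}. Some such condition is needed to exclude strict local martingales, even when $g=0$. Solutions that agree almost everywhere are identified.

\subsection{Statement of the main results}

Fix constants $\alpha,\beta,\lambda,L,C_1\ge0$, $\gamma>0$, $\kappa\in[0,1]$ and $p\ge0$, and put $q:=\max(p,1)$. The generator is jointly measurable, continuous in $(y,z,\zeta)$, and progressively measurable in $(s,\omega)$ on $[t,T]\times\Omega$ when the other variables are fixed. Its $i$th component depends on $Z(t,s)$ only through the $i$th row, so we write $g^i(t,s,y,z,\zeta)$ with $y\in\R^n$, $z\in\R^{1\times d}$ and $\zeta\in\R^{n\times d}$. The following conditions are required for each $i$ and for all values of the arguments.

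\begin{itemize}
\item[(H1)] $|g^i(t,s,y,z,\zeta)|\le\alpha+\beta|y|^\kappa+\frac\gamma2|z|^2+\lambda|\zeta|^p$.

\item[(H2)] $|g^i(t,s,y,z,\zeta)-g^i(t,s,y',z,\zeta')|\le L|y-y'|+L(1+|\zeta|+|\zeta'|)^{q-1}|\zeta-\zeta'|$.

\item[(H3)] One of the following holds; the choice may depend on $i$.
\begin{itemize}
\item[(a)] $g^i$ is convex in $z$, or $g^i$ is concave in $z$.
\item[(b)] $g^i$ is Lipschitz continuous in $z$ with constant $L$.
\item[(c)] $|g^i(t,s,y,z,\zeta)-g^i(t,s,y,z',\zeta)|\le L(1+|z|+|z'|)|z-z'|$. In addition, there is a measurable field $h^i(t,s,\zeta)$, which is $\F_t$-measurable in $\omega$, such that $|h^i|\le\lambda|\zeta|^p$ and $|g^i-h^i|\le\alpha+\beta|y|^\kappa+\frac\gamma2|z|^2$.
\end{itemize}

\item[(H4)] $\psi$ is $\mathcal B([0,T])\otimes\F_T$-measurable, and $|\psi|\le C_1$.
\end{itemize}

By the \emph{data} we mean $n$, $d$, $T$ and the constants above. We begin with local solutions.

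\begin{thm}\label{thm:local}
Assume (H1)--(H4) with $p\le\sqrt2$. Then there is $\eps>0$, depending only on the data, such that \eqref{eq:1.1} has a solution in $\s[T-\eps,T]$. If $p<\sqrt2$, then for every $a\in[0,T)$ there is at most one solution in $\s[a,T]$. If $p=\sqrt2$, the solution is unique among those whose first component lies in a certain ball of $\C^r[T-\eps,T]$ centered at $0$.
\end{thm}

The second result concerns global solutions.

\begin{thm}\label{thm:global}
Assume (H1)--(H4) with $p\le1$ and $\kappa p\le2/3$. Then \eqref{eq:1.1} has a unique solution $(Y,Z)\in\s[0,T]$, and $Y\in\C^2[0,T]$. If $p\le2/3$, then also $\E\int_0^T\!\int_0^T|Z(t,s)|^2\dd s\dd t<\infty$, so $(Y,Z)$ is a square-integrable M-solution in the sense of \cite{Yong08}.
\end{thm}

\begin{rmk}
Theorem \ref{thm:global} applies, for instance, to the generators
\[
g^i=(-1)^i|z|^2+|y|+\sin(|B_s|)(1+|\zeta|^2)^{1/3}
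\quad\text{and}\quad
g^i=|z|^2\sin\ln(1+|z|^2)+\cos|y|+|\zeta| .
\]
The first satisfies (H3)(a) with $(\kappa,p)=(1,2/3)$, and the second satisfies (H3)(c) with $(\kappa,p)=(0,1)$. Theorem \ref{thm:local} also applies to $g^i=|z|^2+|y|+|\zeta|^{\sqrt2}$.
\end{rmk}

The last result shows that neither range of exponents can be enlarged.

\begin{thm}\label{thm:sharp}
Let $n=d=1$, $T>0$, $\kappa\in[0,1]$ and $p\ge0$. In each of the following cases there are a deterministic generator $g$ and a free term $\psi$ that satisfy (H1)--(H4) for suitable constants and have the stated property.
\begin{itemize}
\item[(i)] If $p>1$ or $\kappa p>2/3$, then \eqref{eq:1.1} has no regular adapted M-solution on $[0,T]$.
\item[(ii)] If $p>\sqrt2$, then there is no $a<T$ for which \eqref{eq:1.1} has a regular adapted M-solution on $[a,T]$.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:linear}
For $\kappa=p=1$, the generator in (i) can be taken of the form
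\[
g=\tfrac12z^2+a(t,s)\,y+b(t,s)\,\zeta,
\]
where $a$ and $b$ are deterministic and take values in $\{0,1\}$.
\end{rmk}

\begin{rmk}
Three questions are not answered here: the case of unbounded free terms, the case of quadratic generators that satisfy none of the alternatives in (H3), and uniqueness outside a ball when $p=\sqrt2$.
\end{rmk}

\section{Local solution: proof of Theorem \ref{thm:local}}

In this section and the next, (H1)--(H4) hold with $p\le r$. The letter $C$ denotes constants that depend only on the data, and $C_M$ denotes constants that may also depend on $M$.

Let $U\in\C^r[a,T]$ be $\R^n$-valued. For almost every $s$ we have $U(s)\in L^r(\F_s)$. Let $V(s,\cdot)$ be the integrand of the martingale $u\mapsto\E_u[U(s)]$. It vanishes after time $s$, depends linearly on $U$, and has a jointly measurable version. Put
\[
\Theta_U(t):=\Bigl(\int_t^T|V(s,t)|^r\dd s\Bigr)^{1/r},\qquad t\in[a,T].
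\]

\begin{lem}\label{lem:theta}
We have $\|\Theta_U\|_{2,[a,T]}\le C\|U\|_{r,[a,T]}$.
\end{lem}

\begin{proof}
By homogeneity we may assume that $\|U\|_{r,[a,T]}=1$. Let $\tau$ be a stopping time with values in $[a,T]$. Since $2/r\ge1$, Minkowski's integral inequality gives
\[
\Bigl(\int_\tau^T\Theta_U(t)^2\dd t\Bigr)^{r/2}\le\int_\tau^T\Bigl(\int_\tau^s|V(s,t)|^2\dd t\Bigr)^{r/2}\dd s .
\]
Since $r>1$, the conditional Burkholder--Davis--Gundy and Doob inequalities bound the $\E_\tau$-expectation of the integrand on the right by $C\,\E_\tau|U(s)|^r$. Hence $\E_\tau(\int_\tau^T\Theta_U^2\dd t)^{r/2}\le C$. By Markov's inequality, there is a constant $c$ such that
\[
\PP_\tau\Bigl(\int_\tau^T\Theta_U^2\dd t\ge c\Bigr)\le\frac12\quad\text{for every }\tau .
\]
Apply this at the successive times at which $\int_\tau^\cdot\Theta_U^2\dd t$ reaches $c,2c,\dots$. We obtain $\PP_\tau(\int_\tau^T\Theta_U^2\dd t\ge jc)\le2^{-j}$ for all $j$, and therefore $\E_\tau\int_\tau^T\Theta_U^2\dd t\le2c$.
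\end{proof}

In particular, for almost every $t$ we have $\Theta_U(t)<\infty$ a.s. Fix such a $t$ and an index $i$. For $s\in[t,T]$ set
\[
f(s,z):=g^i\bigl(t,s,U(s),z,V(s,t)\bigr),\qquad A(s):=\alpha+\beta|U(s)|^\kappa+\lambda|V(s,t)|^p ,
\]
so that $|f(s,z)|\le A(s)+\frac\gamma2|z|^2$. Consider the scalar BSDE
\begin{equation}\label{eq:3.1}
\eta_u=\psi^i(t)+\int_u^Tf(s,z_s)\dd s-\int_u^Tz_s\dd B_s,\qquad u\in[t,T].
\end{equation}
A solution is called regular if it satisfies \eqref{eq:2.2}. Define the deterministic nonincreasing function
\[
K_U(t):=1+\ln\sup_{t\le\tau\le T}\Bigl\|\E_\tau\exp\Bigl(\gamma\beta\int_\tau^T|U(s)|^\kappa\dd s\Bigr)\Bigr\|_\infty .
\]
Since $|U|^\kappa\le1+|U|$, Lemma \ref{lem:A1} shows that $K_U(t)\le C_M$ whenever $\|U\|_{r,[a,T]}\le M$.

\begin{lem}\label{lem:inner}
BSDE \eqref{eq:3.1} has a regular solution. Every regular solution satisfies
\begin{equation}\label{eq:3.2}
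\sup_{u\in[t,T]}|\eta_u|\le C\bigl(K_U(t)+\Theta_U(t)^p\bigr).
\end{equation}
\end{lem}

\begin{proof}
The function $s\mapsto V(s,t)$ is known at time $t$. Since $p\le r$,
\[
\int_t^T|V(s,t)|^p\dd s\le C\,\Theta_U(t)^p .
\]
For $j\ge1$, replace $V(\cdot,t)$ by $0$ outside the $\F_t$-measurable event $\{j-1\le\Theta_U(t)<j\}$. Then $\int_t^TA\dd s$ has all exponential moments by Lemma \ref{lem:A1}, and Lemma \ref{lem:A2}(i) gives a solution. Pasting these solutions over $j$ yields a regular solution of \eqref{eq:3.1}.

For \eqref{eq:3.2}, apply Lemma \ref{lem:A2}(ii) to $\eta$ and to $-\eta$, and take the $\F_t$-measurable term out of the conditional expectation.
\end{proof}

The next lemma is the main estimate. Primed symbols refer to $U'$.

\begin{lem}\label{lem:diff}
Let $a<b\le T$ and $\eps:=b-a$. Let $U,U'\in\C^r[a,T]$ have norms at most $M$ and coincide on $[b,T]$. Let $D\in(0,1)$ satisfy $D\ge\eps^{1-1/r}\|U-U'\|_{r,[a,b]}$. Then, for almost every $t\in[a,b]$, any regular solutions $\eta$ and $\eta'$ of \eqref{eq:3.1} satisfy
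\begin{equation}\label{eq:3.3}
\sup_{u\in[t,T]}|\eta_u-\eta'_u|\le C_MD\bigl(1+\Theta_U(t)^p+\Theta_{U'}(t)^p\bigr)+R(t),
\end{equation}
where
\[
R(t):=L\int_t^b\bigl(1+|V(s,t)|+|V'(s,t)|\bigr)^{q-1}|V(s,t)-V'(s,t)|\dd s .
\]
\end{lem}

\begin{proof}
The random variable $R(t)$ is $\F_t$-measurable, and it is finite because $q\le r$. Put $X_u:=D^{-1}\int_u^T|U-U'|\dd s$. By Lemma \ref{lem:A1} with $k=1$, $m=r$ and by the choice of $D$,
\begin{equation}\label{eq:3.4}
\E_u\,e^{cX_u}\le2\exp\bigl(Cc^{r/(r-1)}\bigr),\qquad c>0 .
\end{equation}
By (H2), we have $|f(s,z)-f'(s,z)|\le\varrho(s)$ for a process $\varrho$ such that $\int_u^T\varrho\dd s\le LDX_u+R(t)$.

\emph{Case (a).} After changing the signs of $\eta$ and $\eta'$ if necessary, we may assume that $g^i$ is convex in $z$. Take $\theta:=1-D$ and put
\[
\hat\eta:=\frac{\eta-\theta\eta'}{1-\theta},\qquad\hat z:=\frac{z-\theta z'}{1-\theta}.
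\]
Then $\hat\eta_T=\psi^i(t)$ and $z=(1-\theta)\hat z+\theta z'$. By convexity, the generator of $\hat\eta$ satisfies
\[
\frac{f(s,z_s)-\theta f'(s,z'_s)}{1-\theta}\le f'(s,\hat z_s)+\frac{\varrho(s)}D\le A'(s)+\frac{\varrho(s)}D+\frac\gamma2|\hat z_s|^2 .
\]
Lemma \ref{lem:A2}(ii) gives
\[
\hat\eta_u\le C\bigl(1+\Theta_{U'}(t)^p\bigr)+\frac{R(t)}D+\frac1\gamma\ln\E_u\exp\Bigl(\gamma\beta\int_u^T|U'|^\kappa\dd s+\gamma LX_u\Bigr).
\]
The last term is at most $C_M$, by the Cauchy--Schwarz inequality, Lemma \ref{lem:A1} and \eqref{eq:3.4}. Since $\eta-\eta'=D(\hat\eta-\eta')$, estimate \eqref{eq:3.2} for $\eta'$ yields
\[
\eta_u-\eta'_u\le C_MD\bigl(1+\Theta_{U'}(t)^p\bigr)+R(t).
\]
Exchanging $U$ and $U'$ proves \eqref{eq:3.3}.

\emph{Cases (b) and (c).} Write $f(s,z_s)-f(s,z'_s)=(z_s-z'_s)\ell_s$, with $|\ell|\le L$ in case (b) and $|\ell|\le L(1+|z|+|z'|)$ in case (c). We claim that $\|\ell\|_{2,[t,T]}\le C_M$. This is clear in case (b). In case (c), the process
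\[
\tilde\eta_u:=\eta_u-\int_u^Th^i\bigl(t,s,V(s,t)\bigr)\dd s
\]
is adapted, and its generator is bounded in modulus by $\alpha+\beta|U|^\kappa+\frac\gamma2|z|^2$. Hence $|\tilde\eta|\le C_M$ by Lemma \ref{lem:A2}(ii). The It\^o--Tanaka formula for $e^{2\gamma|\tilde\eta|}$ then gives, for stopping times $\tau\ge t$,
\[
\gamma^2\,\E_\tau\int_\tau^T|z_s|^2\dd s\le C_M\Bigl(1+\E_\tau\int_\tau^T\bigl(\alpha+\beta|U|^\kappa\bigr)\dd s\Bigr)\le C_M .
\]
The same bound holds for $z'$, and the claim follows.

Let $\mathbb Q$ be the probability whose density is the stochastic exponential of $\int_t^\cdot\ell\cdot\mathrm dB$. By the reverse H\"older inequality \cite[Theorem 3.1]{Kaz}, there is $m<\infty$, depending only on $M$ and the data, such that $\E^{\mathbb Q}_u[X_u]\le C_M(\E_uX_u^m)^{1/m}$. This is at most $C_M$ by \eqref{eq:3.4}. The process
\[
\eta-\eta'+\int_t^\cdot(f-f')(s,z'_s)\dd s
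\]
is a local $\mathbb Q$-martingale. By \eqref{eq:3.2} it is dominated by a random variable that is $\mathbb Q$-integrable conditionally on $\F_t$. Since $\eta_T=\eta'_T$,
\[
|\eta_u-\eta'_u|\le\E^{\mathbb Q}_u\int_u^T\varrho\dd s\le C_MD+R(t).\qedhere
\]
\end{proof}

Taking $b=T$, $U=U'$ and letting $D\to0$, we see that the regular solution of \eqref{eq:3.1} is unique. Extend it to $[0,t]$ by $(\eta_t,0)$. The map $t\mapsto(\eta,z)$ takes values in a Polish space of processes, with the topology of convergence in probability. Its graph is described by \eqref{eq:3.1} and \eqref{eq:3.2} and is therefore Borel. So the map is Borel, and jointly measurable versions can be chosen.

Let $\Gamma(U)$ be a progressively measurable version of the process whose $i$th component at time $t$ is $\eta_t$. Its value at time $t$ depends only on the restriction of $U$ to $[t,T]$. The elements of $\s[a,T]$ correspond exactly to the fixed points of $\Gamma$ in $\C^r[a,T]$. Indeed, for a fixed point $Y=U$, we have $Z(t,s)=V(t,s)$ when $s<t$, and $Z^i(t,s)=z_s$ when $s\ge t$.

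\begin{lem}\label{lem:norms}
Let $I=[a,b]\subset[0,T]$ have length $\eps\le1$. For $U\in\C^r[a,T]$,
\begin{equation}\label{eq:3.5}
\|\Gamma(U)\|_{r,I}\le C\eps^{1/r}K_U(a)+C\eps^{\frac1r-\frac p2}\|U\|_{r,[a,T]}^p .
\end{equation}
If $U,U'$ are as in Lemma \ref{lem:diff} and $\eps^{1-1/r}\|U-U'\|_{r,I}<1$, then
\begin{equation}\label{eq:3.6}
\|\Gamma(U)-\Gamma(U')\|_{r,I}\le\Bigl[C_M\eps^{1-\frac1r}+C\eps^{\nu}\bigl(\eps+\|U\|_{r,I}+\|U'\|_{r,I}\bigr)^{q-1}\Bigr]\|U-U'\|_{r,I},
\end{equation}
where $\nu:=(1-\frac qr)+(\frac1r-\frac q2)$. The exponents $\frac1r-\frac p2$ and $\nu$ are positive if $p<\sqrt2$, and they vanish if $p=\sqrt2$.
\end{lem}

\begin{proof}
We have $pr\le2$. By H\"older's inequality and Lemma \ref{lem:theta},
\begin{equation}\label{eq:3.7}
\|\Theta_U^p\|_{r,I}\le\eps^{\frac1r-\frac p2}\|\Theta_U\|_{2,I}^p\le C\eps^{\frac1r-\frac p2}\|U\|_{r,[a,T]}^p .
\end{equation}
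Together with \eqref{eq:3.2}, this gives \eqref{eq:3.5}.

For \eqref{eq:3.6} we may assume that $U\ne U'$, and we use \eqref{eq:3.3} with $D=\eps^{1-1/r}\|U-U'\|_{r,I}$. By \eqref{eq:3.7}, the first term on the right of \eqref{eq:3.3} has $\C^r$-norm at most $C_MD$. For the second term, H\"older's inequality in $s$ gives
\[
R\le L\,\eps^{1-\frac qr}\,W^{q-1}\Theta_{U-U'},\qquad W:=\eps^{1/r}+\Theta_{U\mathbf 1_I}+\Theta_{U'\mathbf 1_I}.
\]
Since $r\le2/q$, another application of H\"older's inequality gives
\[
\|W^{q-1}\Theta_{U-U'}\|_{r,I}\le\eps^{\frac1r-\frac q2}\|W\|_{2,I}^{q-1}\|\Theta_{U-U'}\|_{2,I}.
\]
Lemma \ref{lem:theta} now yields \eqref{eq:3.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose first that $p<\sqrt2$. We prove the following extension property.

\begin{itemize}
\item[(E)] For every $M\ge0$ there is $\eps(M)>0$, depending only on $M$ and the data, such that any solution in $\s[b,T]$ with $\|Y\|_{r,[b,T]}\le M$ extends to a solution in $\s[(b-\eps(M))^+,T]$. The case $b=T$, in which no solution is given, is included.
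\end{itemize}

Let $I=[a,b]$ with $b-a\le\eps$. Consider the processes $U\in\C^r[a,T]$ that equal $Y$ on $[b,T]$ and satisfy $\|U\|_{r,I}\le1/4$. They form a complete metric space, and their norms on $[a,T]$ are at most $M+1$. On $[b,T]$ we have $\Gamma(U)=Y$. If $\eps$ is small enough in terms of $M$, then \eqref{eq:3.5} shows that $\Gamma$ maps this space into itself, and \eqref{eq:3.6} shows that it is a contraction. This proves (E), and existence follows by taking $b=T$.

Next, let two solutions in $\s[a_0,T]$ have first components $Y,Y'$ of norms at most $M$. Choose $\eps\le 1$ so small that $2M\eps^{1-1/r}<1$ and the bracket in \eqref{eq:3.6} is less than $1$. If $Y=Y'$ on $[b,T]$, then \eqref{eq:3.6} gives $Y=Y'$ on $[\max(b-\eps,a_0),T]$. Starting from $b=T$, we obtain $Y=Y'$ after finitely many steps. Then $Z=Z'$, by \eqref{eq:1.2} and uniqueness for \eqref{eq:3.1}.

Finally, let $p=\sqrt2$ and $I=[T-\eps,T]$. Consider the ball of radius $\rho\le1/4$ in $\C^r(I)$, and let $\eps\le\rho$. On this ball, the right side of \eqref{eq:3.5} is at most $C\eps^{1/r}+C\rho^p$, and the bracket in \eqref{eq:3.6} is at most $C\eps^{1-1/r}+C(3\rho)^{p-1}$. Since $p>1$, we can choose first $\rho$ and then $\eps$ so that $\Gamma$ is a contraction of the ball.
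\end{proof}

\section{Global solution: proof of Theorem \ref{thm:global}}

The proof rests on the following a priori estimate.

\begin{lem}\label{lem:apriori}
Let $p\le1$ and $\kappa p\le2/3$. There is a constant $M_0$, depending only on the data, such that for every $a_0\in[0,T)$, every $(Y,Z)\in\s[a_0,T]$ satisfies $\|Y\|_{r,[a_0,T]}\le M_0$.
\end{lem}

\begin{proof}
Write $N(t):=\|Y\|_{r,[t,T]}$, $K:=K_Y$ and $\Theta:=\Theta_Y$. The functions $N$ and $K$ are finite and nonincreasing, with $N(T)=0$ and $K(T)=1$. Let $a_0\le a<b\le T$ and $\eps:=b-a\le1$.

Since $Y=\Gamma(Y)$ and $p\le1$, estimates \eqref{eq:2.1} and \eqref{eq:3.5} give
\begin{equation}\label{eq:4.1}
N(a)\le N(b)+C\eps^{1/r}K(a)+C\eps^{\frac1r-\frac12}\bigl(1+N(a)\bigr).
\end{equation}
By \eqref{eq:3.2} and the inequalities $\kappa\le1$, $\kappa p\le2/3$, $K\ge1$, we have
\[
|Y(t)|^\kappa\le C\bigl(K(t)+\Theta(t)^{2/3}\bigr).
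\]
Hence, for every stopping time $\tau$ with values in $[a,T]$,
\[
\int_\tau^T|Y(t)|^\kappa\dd t\le C\Bigl(\eps K(a)+K(b)+\int_\tau^T\Theta(t)^{2/3}\dd t\Bigr).
\]
Apply Lemma \ref{lem:A1} with $k=2/3$ and $m=2$. For these values $km/(m-k)=1$, so by Lemma \ref{lem:theta},
\[
\ln\E_\tau\exp\Bigl(C\int_\tau^T\Theta^{2/3}\dd t\Bigr)\le C\bigl(1+\|\Theta\|_{2,[a,T]}\bigr)\le C\bigl(1+N(a)\bigr).
\]
Therefore
\begin{equation}\label{eq:4.2}
K(a)\le C\bigl(1+\eps K(a)+K(b)+N(a)\bigr).
\end{equation}

Since $1/r>1/2$, for small $\eps$ inequality \eqref{eq:4.1} becomes
\[
N(a)\le2N(b)+C\eps^{1/r}K(a)+C .
\]
Insert this into \eqref{eq:4.2}. We find $\eps_0>0$, depending only on the data, such that
\[
K(a)+N(a)\le C\bigl(1+K(b)+N(b)\bigr)\qquad\text{whenever }b-a\le\eps_0 .
\]
Starting from $b=T$ and iterating at most $T/\eps_0+1$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
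By Lemma \ref{lem:apriori}, property (E) can be applied repeatedly with the fixed step $\eps(M_0)$. This gives a solution in $\s[0,T]$, which is unique by Theorem \ref{thm:local}. By \eqref{eq:3.2}, we have $|Y|\le C(1+\Theta_Y)$. So $Y\in\C^2[0,T]$ by Lemma \ref{lem:theta}. By \eqref{eq:1.2}, $Z(t,s)$ is then square integrable on $\{s<t\}$.

It remains to estimate $Z(t,s)$ on $\{s\ge t\}$ when $p\le2/3$. Consider \eqref{eq:3.1} with $U=Y$. In case (c), we have already seen that $\|z\|_{2,[t,T]}\le C$. In the convex case, the inequality $(1+\mu)f(s,0)\le\mu f(s,z)+f(s,-\mu z)$, optimized over $\mu>0$, gives $f(s,z)\ge-A(s)-2\sqrt{\gamma A(s)}\,|z|$. So in cases (a) and (b), after a change of sign if $g^i$ is concave,
\[
f(s,z)\ge-A(s)-C\bigl(1+\sqrt{A(s)}\bigr)|z| .
\]
Let $O:=C(1+\Theta_Y(t)^p)$ be the $\F_t$-measurable bound for $|\eta|$ given by \eqref{eq:3.2}. It\^o's formula for $(O-\eta)^2$ and Young's inequality give
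\[
\E_t\int_t^T|z_s|^2\dd s\le C(1+O^2)\Bigl(1+\E_t\int_t^TA\dd s\Bigr)\le C\bigl(1+\Theta_Y(t)^{3p}\bigr).
\]
The right side is integrable on $[0,T]\times\Omega$, because $3p\le2$.
\end{proof}

\section{Nonexistence: proof of Theorem \ref{thm:sharp}}

Let $n=d=1$. In each example the time interval is divided into blocks, and the equation on a block involves only the block that follows it. A regular solution, if there is one, can therefore be computed block by block. In this section $C\ge1$ denotes constants that depend only on $T$, $\kappa$ and $p$.

We shall use the following fact about sequences. Let $\sigma>1$, and suppose that the nonnegative numbers $x_k$ satisfy
\begin{equation}\label{eq:5.1}
x_{k+1}\ge C^{-k}x_k^\sigma-Ck,\qquad k\ge1 .
\end{equation}
Then, for any given $R$, we have $x_k\ge R^k$ for all $k$, provided that $x_1$ is large enough. To see this, enlarge $R$ so that $R\ge2$ and $R^{\sigma-1}\ge C$. Take $x_1\ge\max(C,R)$ with $(x_1/R)^{\sigma-1}\ge2R$. If $x_k\ge x_1R^{k-1}$, then $C^{-k}x_k^{\sigma-1}\ge2R$ and $Ck\le Rx_k$. Hence $x_{k+1}\ge Rx_k$, and the claim follows by induction.

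\subsection{The case $p\le1$ and $\kappa p>2/3$}

Put $m:=\kappa p\in(2/3,1]$. For $\mu\in(0,1]$ let $h_\mu(x):=(1+x^2)^{\mu/2}-1$. This function is Lipschitz continuous and satisfies
\[
h_\mu(0)=0,\qquad(|x|^\mu-1)^+\le h_\mu(x)\le|x|^\mu .
\]
For $k\ge1$, divide $(2^{-k}T,2^{1-k}T]$ into four intervals of equal length $\delta_k$. Let $J_k$ be the union of the first three and let $I_k$ be the last. Going backward from $T$, the blocks are $I_1,J_1,I_2,J_2,\dots$. Define
\[
g(t,s,y,z,\zeta):=\tfrac12z^2+a(t,s)\,h_\kappa(y)+b(t,s)\,h_p(\zeta),
\]
where $a$ and $b$ are the indicators of $\bigcup_kI_{k+1}\times J_k$ and $\bigcup_kJ_k\times I_k$, respectively. This generator satisfies (H1)--(H3).

\emph{Step 1: the free term.} Starting from a large number $K_1$, we define recursively numbers $K_k>0$ and random variables $\xi_k\in\{0,1\}$. Given $K_k$, put
\[
v_k:=\bigl(\delta_k^\kappa K_k^m/10\bigr)^{1/(2-m)} .
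\]
Let $W^1,W^2,W^3$ be the Brownian motions on $[0,\delta_k]$ formed by the increments of $B$ on the three parts of $J_k$. Let $G_k:=\{W^1_{\delta_k}<w_k\}$, with $w_k$ chosen so that $\PP(G_k)=2^{-k}$. Let $M$ be the martingale $\frac12+v_kW^2$, stopped when it leaves $(0,1)$. With $\Phi$ the standard normal distribution function, set
\[
\xi_k:=1-\mathbf 1_{G_k}\,\mathbf 1_{\{\Phi(-W^3_{\delta_k}/\sqrt{\delta_k})>M_{\delta_k}\}} .
\]
Then $\PP(\xi_k=0)=2^{-k-1}$. Write $\xi_k=\E\xi_k+\int_{J_k}z_k\dd B$. The process $z_k$ depends only on the increments of $B$ in $J_k$. It belongs to $\C^2$, because $\xi_k$ is bounded. On the middle part of $J_k$ we have $\E_t\xi_k=1-\mathbf 1_{G_k}(1-M)$, so $z_k=v_k\mathbf 1_{G_k}$ there until $M$ is stopped. Define
\begin{equation}\label{eq:5.2}
K_{k+1}:=\ln\E\exp\Bigl(\int_{J_k}h_\kappa\bigl(\delta_kh_p(K_kz_k(s))\bigr)\dd s\Bigr).
\end{equation}
This number is positive, and it is finite by Lemma \ref{lem:A1}. Finally, put
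\[
\Pi_k:=\prod_{j\ge k}\xi_j,\qquad\psi(t):=K_1\Pi_1\mathbf 1_{I_1}(t).
\]
The variable $\Pi_k$ is known at the beginning of $I_k$, and $\PP(\Pi_k=1)\ge1/2$.

\emph{Step 2: identification of the solution.} Let $(Y,Z)$ be a regular adapted M-solution on $[0,T]$. Write
\[
F(t,s):=a(t,s)h_\kappa(Y(s))+b(t,s)h_p(Z(s,t)).
\]
The process $\exp(\eta_u+\int_t^uF(t,s)\dd s)$ is a local martingale. Suppose that $\int_t^TF(t,s)\dd s$ has all exponential moments conditionally on $\F_t$. Then \eqref{eq:2.2} gives
\begin{equation}\label{eq:5.3}
Y(t)=\ln\E_t\exp\Bigl(\psi(t)+\int_t^TF(t,s)\dd s\Bigr).
\end{equation}
We claim that $Y=K_k\Pi_k$ on $I_k$ for every $k$. For $k=1$ this follows from \eqref{eq:5.3}, since $F=0$ there. Assume it for some $k$. By \eqref{eq:1.2},
\[
Z(s,t)=K_kz_k(t)\Pi_{k+1},\qquad s\in I_k,\ t\in J_k .
\]
This is $\F_t$-measurable, so \eqref{eq:5.3} gives $Y(t)=\delta_kh_p(K_kz_k(t))\Pi_{k+1}$ on $J_k$. Now let $t\in I_{k+1}$. Then $\Pi_{k+1}\in\{0,1\}$ is $\F_t$-measurable, $z_k$ is independent of $\F_t$, and the required exponential moments are finite by Lemma \ref{lem:A1}. So \eqref{eq:5.3} and \eqref{eq:5.2} give $Y(t)=K_{k+1}\Pi_{k+1}$, which proves the claim.

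\emph{Step 3: blow-up.} The process $\cos(\pi v_kW^2_u)\exp(\pi^2v_k^2u/2)$ is a martingale, and it vanishes when $M$ reaches $\{0,1\}$. By optional stopping, $M$ stays in $(0,1)$ up to time $\delta_k$ with probability at least $\exp(-\pi^2v_k^2\delta_k/2)$. Hence, with probability at least $2^{-k}\exp(-5\delta_kv_k^2)$, we have $z_k=v_k$ on the whole middle part of $J_k$.

For $x\ge0$ we have $h_p(x)^\kappa\ge(1+h_p(x))^\kappa-1\ge x^m-1$. On the event just described, the integral in \eqref{eq:5.2} is therefore at least
\[
\delta_k^{1+\kappa}(K_kv_k)^m-C=10\,\delta_kv_k^2-C .
\]
It follows that
\[
K_{k+1}\ge5\delta_kv_k^2-Ck\ge C^{-k}K_k^{2m/(2-m)}-Ck .
\]
Since $m>2/3$, this is \eqref{eq:5.1} with an exponent greater than $1$. For large $K_1$ we obtain $K_k\ge2^k$ for all $k$. Then
\[
\E\int_0^T|Y(t)|\dd t\ge\frac12\sum_k\delta_kK_k=\infty,
\]
which is a contradiction.

For Remark \ref{rmk:linear}, note that $z_k\ge0$ on all three parts of $J_k$. When $\kappa=p=1$, the argument therefore remains valid with $h_\kappa(x)$ and $h_p(x)$ replaced by $x$.

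\subsection{The case $p>1$}

In this subsection and the next, $g=b(t,s)|\zeta|^p$ for an indicator $b$, and $\psi(t)$ is $\F_t$-measurable. Then (H1)--(H3) hold, and every regular solution satisfies
\begin{equation}\label{eq:5.4}
Y(t)=\psi(t)+\int_t^Tb(t,s)|Z(s,t)|^p\dd s .
\end{equation}
Indeed, the right side is $\F_t$-measurable, and by \eqref{eq:2.2} the stochastic integral in \eqref{eq:1.1} has conditional mean zero.

Let $J_k:=(2^{-k}T,2^{1-k}T]$, with length $\delta_k$, and let $b$ be the indicator of $\bigcup_kJ_{k+1}\times J_k$. For $k\ge2$, choose $w_k>0$ with $\Phi(-w_k)=2^{-k}$. Let $\xi_k$ be the indicator of the event that the increment of $B$ over $J_k$ exceeds $-w_k\sqrt{\delta_k}$. Its integrand $z_k$ is positive on $J_k$, and for $s\in J_k$,
\[
\E z_k(s)=\Phi'(w_k)\,\delta_k^{-1/2}\ge2^{-k-1}\delta_k^{-1/2}.
\]
Put $c_1:=1$ and $c_k:=z_k^p$ for $k\ge2$. By Jensen's inequality, $\E c_k(s)\ge C^{-k}$ on $J_k$. Put $\Pi_k:=\prod_{j\ge k}\xi_j$ and $\psi:=A_1\Pi_2\mathbf 1_{J_1}$, where $A_1$ is a large number.

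Suppose that a regular solution exists on $[0,T]$. We show by induction that $Y=A_kc_k\Pi_{k+1}$ on $J_k$ for some numbers $A_k$. For $k=1$ this is \eqref{eq:5.4}. If it holds for $k$, then
\[
Z(s,t)=A_k\,\E[c_k(s)]\,z_{k+1}(t)\,\Pi_{k+2},\qquad s\in J_k,\ t\in J_{k+1}.
\]
So \eqref{eq:5.4} gives the formula on $J_{k+1}$, with
\[
A_{k+1}=A_k^p\int_{J_k}\bigl(\E c_k(s)\bigr)^p\dd s\ge C^{-k}A_k^p .
\]
If this integral is infinite, we already have a contradiction. Otherwise \eqref{eq:5.1} applies. Since $\E\int_{J_k}Y\dd t\ge C^{-k}A_k$, we obtain $\E\int_0^T|Y|\dd t=\infty$ for large $A_1$. This completes the proof of (i).

\subsection{The case $p>\sqrt2$}

For $k\ge0$, divide $((1-2^{-k})T,(1-2^{-k-1})T]$ into three consecutive intervals $P_k,J_k,I_k$ of equal length $\delta_k$. Let $b$ be the indicator of
\[
\bigcup_k\bigl[(P_k\times J_k)\cup(J_k\times I_k)\bigr].
\]
Since $p^2>2$, there is a deterministic function $c_k\ge0$ on $J_k$ such that
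\[
\int_{J_k}c_k^2\dd s=1,\qquad\int_{J_k}c_k^{p^2}\dd s=\infty .
\]
Let $\chi_k$ be the indicator of the event that the increment of $B$ over $P_k$ is positive. Its integrand $e_k$ is positive on $P_k$. Let $\xi_k:=\sin(\int_{J_k}c_k\dd B)$, with integrand $z_k$. For $s\in J_k$,
\[
|z_k(s)|\le c_k(s),\qquad\E z_k(s)=e^{-1/2}c_k(s).
\]
Put $\psi:=\sum_k\chi_k\xi_k\mathbf 1_{I_k}$, so that $|\psi|\le1$.

Suppose that a regular solution exists on $[a,T]$ for some $a<T$, and choose $k$ with $P_k\subset[a,T]$. By \eqref{eq:5.4}, we have $Y=\chi_k\xi_k$ on $I_k$, and then $Y=\delta_k\chi_k|z_k|^p$ on $J_k$. For $t\in P_k$ and $s\in J_k$, relation \eqref{eq:1.2} and Jensen's inequality give
\[
Z(s,t)=\delta_k\,e_k(t)\,\E|z_k(s)|^p\ge\delta_k\,e_k(t)\,e^{-p/2}c_k(s)^p .
\]
Hence $\int_{J_k}|Z(s,t)|^p\dd s=\infty$ a.s., for almost every $t\in P_k$. The integral in \eqref{eq:1.1} diverges for these $t$, and this contradiction proves (ii). \qed

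\appendix
\section{Auxiliary results on exponential moments and scalar quadratic BSDEs}

The first lemma is the estimate behind \cite[Lemma A.1]{FHT}, written for general exponents.

\begin{lem}\label{lem:A1}
Let $m\ge1$, $0<k<m$, $c>0$ and $X\in\C^m[a,b]$. For every stopping time $\tau$ with values in $[a,b]$,
\[
\E_\tau\exp\Bigl(c\int_\tau^b|X|^k\dd s\Bigr)\le2\exp\Bigl(C_{k,m}(b-a)\bigl(c\|X\|_{m,[a,b]}^k\bigr)^{\frac m{m-k}}\Bigr),
\]
where $C_{k,m}$ depends only on $k$ and $m$.
\end{lem}

\begin{proof}
Let $N:=\|X\|_{m,[a,b]}$, which we may assume positive. By Young's inequality,
\[
c|X|^k\le\frac{|X|^m}{2N^m}+C_{k,m}(cN^k)^{\frac m{m-k}} .
\]
The energy inequalities (see \cite[Chapter 2]{Kaz}) give $\E_\tau(\int_\tau^b|X|^m\dd s)^j\le j!\,N^{mj}$ for all $j\ge1$. Summing the exponential series, we obtain $\E_\tau\exp(\frac1{2N^m}\int_\tau^b|X|^m\dd s)\le2$, and the lemma follows.
\end{proof}

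\begin{lem}\label{lem:A2}
Let $A\ge0$ be a progressively measurable process on $[t,T]$.
\begin{itemize}
\item[(i)] Let $f(s,z)$ be progressively measurable and continuous in $z$, with $|f(s,z)|\le A(s)+\frac\gamma2|z|^2$. Let $\xi$ be $\F_T$-measurable, and suppose that $|\xi|+\int_t^TA\dd s$ has all exponential moments. Then the scalar BSDE with generator $f$ and terminal value $\xi$ has a solution $(\eta,z)$ such that $\sup_u|\eta_u|$ has all exponential moments.

\item[(ii)] Let $\mathrm d\eta=-F\dd s+z\dd B$ on $[t,T]$, with $F\le A+\frac\gamma2|z|^2$. Suppose that $\sup_u|\eta_u|+\int_t^TA\dd s$ has all exponential moments conditionally on $\F_t$. Then
\[
\eta_u\le\frac1\gamma\ln\E_u\exp\Bigl(\gamma\eta_T+\gamma\int_u^TA\dd s\Bigr),\qquad u\in[t,T].
\]
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) is \cite[Theorem 2]{BH}, combined with Doob's inequality. Assertion (ii) is a conditional form of \cite[Lemma A.4]{FHT}. By It\^o's formula, $\exp(\gamma\eta_u+\gamma\int_t^uA\dd s)$ is a local submartingale. Its supremum is integrable conditionally on $\F_t$. So it is a submartingale on each of the $\F_t$-measurable events on which this conditional expectation is bounded, and these events exhaust $\Omega$.
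\end{proof}

\end{document}
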